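\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\qm}{\mathfrak q}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathrm T}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Qm}{\mathrm{Qm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cone}{\mathrm{Cone}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

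\begin{document}

\title{A short proof that curvature tensors converge\\ under smoothing of Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lebedeva and Petrunin:
if Riemannian manifolds with a common lower bound on sectional curvature converge without collapse, then their curvature tensors converge weakly.
\end{abstract}

\section{Introduction}

This note reproves the following result of Nina Lebedeva and Anton Petrunin \cite{LP}.
Its terms are explained in Section~\ref{sec:form}, and the exact statement is \ref{main}.

\begin{main}
Suppose that complete $m$-dimensional Riemannian manifolds $M_n$ with $\sec M_n\ge\kappa$ converge in the Gromov--Hausdorff sense to an $m$-dimensional Alexandrov space $A$.
Then their curvature tensors have a weak limit, which is a measure-valued tensor on $A$.
\end{main}

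Two sequences converging to $A$ can be interleaved, so the limit tensor is an invariant of $A$.
Our argument covers the following companion statement of \cite{LP} as well.

\begin{corollary}\label{cor:Sc}
Under the same assumptions, the measures $\Sc\cdot\vol$ on $M_n$ have a weak limit.
In particular, the total scalar curvatures converge if $A$ is compact.
\end{corollary}

\paragraph{Related results.}
For surfaces the theorem is classical \cite{AZ}; in higher dimensions we know of no proof other than the one in \cite{LP}.
Convergence of the metric and the connection goes back to Grigori Perelman \cite{Per}.
Existence of partial limits follows from Petrunin's bound on the curvature integral \cite{Pet09}, which Nan Li has extended to certain singular spaces \cite{Li}.
The boundary conjecture was one of the motivations for \cite{LP}; Lebedeva has recently proved it for convex bodies in smoothable spaces by other means \cite{Leb}.

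\paragraph{About the proof.}
We have to show that the difference of two partial limits, which we call the \emph{defect}, is zero.
As in \cite{LP}, this is done separately for regular points, singularities of codimension~2, and singularities of higher codimension.
The last set is handled exactly as there.
For the other two we use one estimate (\ref{lem:hess}):
the $2\times2$ minors of the Hessian of a semiconcave function are bounded in $L^1$, and they are small if the function is nearly concave and has a nearly concave companion with nearly opposite gradient.

Near a regular point, we take semiconcave functions as coordinates.
Up to sign, their Hessians are the Christoffel symbols.
The main observation is that \emph{the quadratic terms in the coordinate formula for curvature are combinations of $2\times2$ minors of these Hessians and of their sums}.
So these terms have defects too.
The coordinate formula and the formulas of Gauss and Bochner then become a homogeneous linear system for the defects, and this system forces the defect of curvature to vanish.

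At a singularity of codimension 2, we blow up.
The same estimate shows that only one sectional curvature survives, and the Gauss--Bonnet formula computes it.

All dimensions are treated at once.
We do not need the two-dimensional case, strongly concave functions, convergence of convex hypersurfaces, rectifiability of the singular set, or a local version of the theorem.
No result proved in \cite{LP} is used; the external results are listed in \ref{sec:tools}.

Several ideas are borrowed.
Applying the Bochner and Gauss formulas to level sets comes from \cite{Pet09,LP}.
Pairing a function with a nearly opposite one is the idea of the convex-lens estimate in \cite{LP}, and Lemma~\ref{lem:freeze} plays the role of their delta-convergence.
The first-order statements are variations on \cite{OS,Per,LP}.
Weak continuity of minors is a familiar theme of compensated compactness and of the theory of Hessian measures \cite{TW}.
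Slicing by an almost splitting map and applying Gauss--Bonnet-type formulas to the fibers is a method of Jeff Cheeger, Tobias Colding, and Gang Tian \cite{CCT}.

\section{Formulations}\label{sec:form}

We assume that $m\ge2$ and, after rescaling, that $\kappa=-1$.
A sequence $M_n\to A$ as in the theorem is called a \emph{smoothing}.
It comes with base points and Borel approximations $a_n\colon M_n\to A$.
We write $x_n\to x$ if $a_n(x_n)\to x$, and $f_n\to f$ if $f_n(x_n)\to f(x)$ whenever $x_n\to x$.
For $p\in A$, we denote by $p_n$ a fixed sequence converging to $p$.
Integrals are taken with respect to volume unless another measure is shown, and $C$ stands for various constants independent of the index of the sequence.

\subsection{Weak convergence of measures}

Measures on $M_n$ \emph{converge weakly} if their pushforwards to $A$ converge against every continuous function with compact support.

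A sequence $v$ of functions $v_n\colon M_n\to\RR$ is \emph{$L^1$-bounded} if the integrals of $|v_n|$ are bounded on the balls of any fixed radius around the base points.
For such $v$ and a nonprincipal ultrafilter $\omega$ on $\mathbb N$, the functional
\[\psi\mapsto\lim\nolimits_\omega\int(\psi\circ a_n)\cdot v_n,\qquad \psi\in C_c(A),\]
defines a signed Radon measure $\lim_\omega v$ on $A$.
Here $\psi\circ a_n$ can be replaced by any functions $\psi_n\to\psi$ with uniformly bounded supports.
Fix two such ultrafilters $\omega,\omega'$, and define the \emph{defect} of $v$ as
\[[v]=\lim\nolimits_\omega v-\lim\nolimits_{\omega'}v.\]
The measures $v_n\cdot\vol$ converge weakly if and only if $[v]=0$ for every choice of $\omega$ and $\omega'$.
The same definitions make sense over an open subset of $A$.

\subsection{Test functions}

A \emph{smoothed distance function} on $A$ is the average $h$ of the functions $\dist_y$ over all $y$ in a ball $B(q,s)$.
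For each $p$, the geodesic $[py]$ is unique for almost all $y$ \cite{OS}; denote its direction by $\uparrow_p^y\in\Sigma_p$.
By the first variation formula,
\begin{equation}\label{eq:dh}
d_ph(\xi)=-\frac1{\vol B(q,s)}\int_{B(q,s)}\cos\measuredangle(\xi,\uparrow_p^y)\,dy
\qquad\text{for }\xi\in\Sigma_p.
\end{equation}
A \emph{test function} is a composition $\Phi(h_1,\dots,h_N)$ of smoothed distance functions $h_i$ with a $C^2$-function $\Phi\colon\RR^N\to\RR$.
(This class includes the one in \cite{LP}, where $\Phi$ has compact support.)
By \eqref{eq:dh}, the differential of a test function is linear at every point with Euclidean tangent cone.

Triangles in $\Sigma_p$ have perimeter at most $2\pi$.
Therefore, for $\xi,\eta,\zeta\in\Sigma_p$,
\begin{equation}\label{eq:opp}
\measuredangle(\xi,\eta)>\pi-\delta
\quad\Longrightarrow\quad
|\cos\measuredangle(\xi,\zeta)+\cos\measuredangle(\eta,\zeta)|<\delta.
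\end{equation}

\subsection{Admissible sequences}

Suppose that $[pq]$ is the only geodesic from $p$ to $q$, and $x_n\to p$, $q_n\to q$.
Then we say that the directions $\xi_n\in\T_{x_n}M_n$ of geodesics $[x_nq_n]$ \emph{lift} the direction $\xi$ of $[pq]$.
Geodesics do not branch, so the direction of any geodesic from $p$ can be lifted along any sequence $x_n\to p$.
Such directions are dense in $\Sigma_p$.

\begin{definition}
Let $f_n$ be $C^1$-functions that are uniformly Lipschitz near $p$ and converge there to a function $f$ that has a differential $d_pf$.
The sequence is \emph{admissible at $p$} if for any $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:adm}
\limsup_{n\to\infty}|df_n(\xi_n)-d_pf(\xi)|\le\eps
\end{equation}
whenever $\xi_n$ lift $\xi\in\Sigma_p$ and $\measuredangle(\xi,\eta)>\pi-\delta$ for some $\eta\in\Sigma_p$.
It is \emph{admissible} if it is admissible at every point.
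\end{definition}

By the chain rule, if $f_{1,n},\dots,f_{N,n}$ are admissible, then so is $\Phi(f_{1,n},\dots,f_{N,n})$.

\paragraph{Remarks.}
The theorem in \cite{LP} is stated for \emph{$C^1$-delta converging} sequences.
These have to satisfy \eqref{eq:adm} for all unit vectors $\xi_n$ whose radial curves converge to the radial curve of $\xi$, provided that some $\eta$ meets the right-hand inequality in \eqref{eq:opp} for all $\zeta$.
Lifts are a special case: the radial curve follows $[x_nq_n]$ and continues as a reparametrized gradient curve of $\dist_{x_n}$, and gradient curves are stable under convergence \cite[Sections 2--3]{Pet07}.
Thus \emph{$C^1$-delta converging sequences are admissible}, and \ref{main} below contains the theorem of \cite{LP}.

The local uniform Lipschitz bound is implicit in \cite{LP}, where it is needed for the existence of partial limits.
It cannot be dropped.
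Otherwise one could add to $f_n$ low, steep bumps that shrink to a cone point with no nearly opposite directions, and make the measures below unbounded.

\subsection{Tensors}

A \emph{measure-valued tensor} on $A$ assigns a signed Radon measure to each array of test functions of a given length.
It has to be multilinear and to obey the chain rule in every argument:
\[\mathfrak t(\dots,\Phi(f_1,\dots,f_N),\dots)=\sum_j\partial_j\Phi(f_1,\dots,f_N)\cdot\mathfrak t(\dots,f_j,\dots).\]

We regard the curvature tensor $\Rm$ as a symmetric bilinear form on bivectors, so that its value on a unit simple bivector is the sectional curvature.
The \emph{dual curvature tensor} of \cite{LP} carries the same information; it is
\[\Qm(X_1,\dots,X_{2m-4})=\Rm\bigl(*(X_1\wedge\dots\wedge X_{m-2}),\,*(X_{m-1}\wedge\dots\wedge X_{2m-4})\bigr).\]
Denote by $\qm_n(f_1,\dots,f_{2m-4})$ the measure $\Qm(\nabla f_1,\dots,\nabla f_{2m-4})\cdot\vol$ on $M_n$.

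\subsection{Tools}\label{sec:tools}

Besides basic comparison geometry, we use the following known results.

\emph{Volume and strata.}
The volumes of $M_n$ converge weakly to the volume of $A$ \cite[10.8]{BGP}.
By Perelman's stability theorem \cite{Kap}, $A$ has no boundary.
So $A$ splits into three Borel sets:
the set $A^\circ$ of \emph{regular} points, where $\T_p=\RR^m$;
the set $A'$, where $\T_p=\RR^{m-2}\times\Cone(\theta)$ for a two-dimensional cone of angle $0<\theta<2\pi$;
and the set $A''$, where $\T_p$ has no $\RR^{m-2}$-factor.
By \cite[10.6]{BGP},
\begin{equation}\label{eq:strata}
\HH^{m-1}(A'\cup A'')=0\qquad\text{and}\qquad\HH^{m-2}(A'')=0.
\end{equation}

\emph{Greene--Wu smoothing} \cite[\S2]{GW}.
Let $h$ be an $L$-Lipschitz function on a complete Riemannian manifold, let $Q'\subset Q$ be compact sets, and suppose that $h$ is $\lambda$-concave near $Q'$.
Then for any $\eps>0$ there is a smooth function $\tilde h$ such that $|\tilde h-h|\le\eps$ and $|\nabla\tilde h|\le L+\eps$ on $Q$, and $\Hess\tilde h\le(\lambda+\eps)g$ on $Q'$.

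\emph{Petrunin's bound} \cite{Pet09}.
In a complete $m$-dimensional manifold with $\sec\ge-1$, the integral of $\Sc$ over any unit ball is at most $C(m)$.
Since $|\Rm|\le C(m)(\Sc+m^2)$, rescaling gives
\begin{equation}\label{eq:pet}
\int_{B(x,r)}|\Rm|\le C(m)\,r^{m-2}\qquad\text{for }r\le1.
\end{equation}

\medskip

We also need three lemmas, whose short proofs are postponed to Sections \ref{sec:bochner} and~\ref{sec:grad}.
For a symmetric bilinear form $S$, let $S\wedge S$ be the induced form on bivectors; its entries are the $2\times2$ minors of $S$.
Let $S\wedge S'$ be its polarization, so that
\[2\,S\wedge S'=(S+S')\wedge(S+S')-S\wedge S-S'\wedge S'.\]
Set $\sigma_2(S)=\tr(S\wedge S)=\frac12[(\tr S)^2-\tr S^2]$.
Symmetric forms are measured in the operator norm.
The Bochner formula can be written as
\begin{equation}\label{eq:bochner}
\Ric(\nabla f,\nabla f)-2\sigma_2(\Hess f)=\dv\bigl(\nabla_{\nabla f}\nabla f-\Delta f\cdot\nabla f\bigr).
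\end{equation}

\begin{lemma}\label{lem:hess}
Let $M$ be a complete $m$-dimensional manifold with $\sec\ge-1$, and let $r\le1$, $\lambda>0$.
Suppose that smooth functions $f$ and $h$ on $B(x,3r)$ satisfy
$\Hess f\le\lambda g$, $\Hess h\le\lambda g$, and $|\nabla(f+h)|\le L$.
Then
\begin{align*}
\int_{B(x,r)}|\Hess f|&\le C(m)\,(L+\lambda r)\,r^{m-1},\\
\int_{B(x,r)}|\Hess f\wedge\Hess f|&\le C(m)\,(L+\lambda r)^2\,r^{m-2}.
\end{align*}
\end{lemma}

A \emph{lifting} of a smoothed distance function $h$ is a sequence of smooth functions $h_n\to h$ such that $|\nabla h_n|\le1+\frac1n$ and $\Hess h_n\le\lambda g$ on the $n$-ball around the base point, for some $\lambda>0$ independent of $n$.

\begin{lemma}\label{lem:lift}
\textup{(a)} Liftings exist and are admissible.
In particular, every test function is the limit of an admissible sequence.

\textup{(b)} Suppose that smooth functions $h_n\to h$ are uniformly Lipschitz and uniformly semiconcave near $p\in A^\circ$, and $d_ph$ is linear.
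Then they are admissible at $p$.
\end{lemma}

\begin{lemma}\label{lem:frame}
Let $e_1,\dots,e_\ell$ be an orthonormal basis of an $\RR^\ell$-factor of $\T_p$.
Suppose we are given $\eps>0$ and finitely many sequences $f_n\to f$ admissible at $p$.
Then there are $R>0$ and liftings $u^\pm_{1,n},\dots,u^\pm_{\ell,n}$ of smoothed distance functions such that, for all large $n$, on $B(p_n,R)$ we have
\[|\nabla u^+_{i,n}+\nabla u^-_{i,n}|<\eps,\qquad
|\langle\nabla u^+_{i,n},\nabla u^+_{j,n}\rangle-\delta_{ij}|<\eps,\qquad
|\langle\nabla f_n,\nabla u^+_{i,n}\rangle-d_pf(e_i)|<\eps.\]
\end{lemma}

Taking $\ell=m$ and letting $\eps\to0$, we get the following.

\begin{corollary}\label{cor:gram}
Suppose that $f_n\to f$ and $h_n\to h$ are admissible at $p\in A^\circ$, and $d_pf$, $d_ph$ are linear.
Then $\langle\nabla f_n,\nabla h_n\rangle(x_n)\to\langle d_pf,d_ph\rangle$ whenever $x_n\to p$.
\end{corollary}

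\subsection{Formulation and plan}

\begin{main}\label{main}
For any smoothing $M_n\to A$ there is a measure-valued tensor $\qm$ on $A$ with the following property.
If $f_1,\dots,f_{2m-4}$ are test functions and the sequences $f_{i,n}\to f_i$ are admissible, then
$\qm_n(f_{1,n},\dots,f_{2m-4,n})$ converges weakly to $\qm(f_1,\dots,f_{2m-4})$.
\end{main}

Fix such sequences, and let $q_n$ be either $\Qm(\nabla f_{1,n},\dots,\nabla f_{2m-4,n})$ or the scalar curvature of $M_n$.
Set
\[\mu=\lim\nolimits_\omega|\Rm|+\lim\nolimits_{\omega'}|\Rm|.\]
We have $|q_n|\le C|\Rm|$ on bounded sets.
So \eqref{eq:pet} implies that $q$ is $L^1$-bounded, and
\begin{equation}\label{eq:mu}
[q]=\phi\cdot\mu,\qquad\mu\bigl(B(p,r)\bigr)\le C r^{m-2}\quad\text{for }r\le1,
\end{equation}
where $\phi$ is a locally bounded Borel function.

\begin{proposition}\label{prop:three}
The restriction of the measure $[q]$ to each of the following sets is zero:
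\[\textup{(i)}\ A'';\qquad\textup{(ii)}\ A';\qquad\textup{(iii)}\ A^\circ.\]
\end{proposition}

\begin{proof}[Proof of \ref{main} and \ref{cor:Sc} modulo \ref{prop:three}]
The ultrafilters were arbitrary, so $q_n\cdot\vol$ converges weakly.
For the scalar curvature, this is \ref{cor:Sc}.

Admissible sequences for the functions $f_i$ exist by \ref{lem:lift}.
Alternating between two admissible sequences with the same limit gives an admissible sequence.
Hence the limit measure depends only on $f_1,\dots,f_{2m-4}$; call it $\qm(f_1,\dots,f_{2m-4})$.
Multilinearity and the chain rule hold for $\qm_n$.
They pass to the limit, since compositions with $\Phi$ are admissible and the factors $\partial_j\Phi(f_{1,n},\dots,f_{N,n})$ converge locally uniformly.
\end{proof}

Parts (i), (ii), and (iii) occupy the next three sections.

\part*{Proofs}

\section{Singularities of codimension 3}

\begin{proof}[Proof of \ref{prop:three}(i)]
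By \eqref{eq:mu}, $\mu$ vanishes on $\HH^{m-2}$-null sets.
By \eqref{eq:strata}, $A''$ is such a set.
\end{proof}

\section{Singularities of codimension 2}

\subsection{Smoothings of a wedge}

Let $Z=\RR^{m-2}\times\Cone(\theta)$, where $0<\theta<2\pi$.
We call $\RR^{m-2}\times\{0\}$ the \emph{axis} of $Z$.

\begin{proposition}\label{prop:wedge}
Let $(N_k,p_k)\to(Z,0)$ be a smoothing with $\sec N_k\ge-\frac1k$.
Suppose that smooth functions $u^\pm_1,\dots,u^\pm_{m-2}$ on $B(p_k,k)$ vanish at $p_k$ and satisfy
\[\Hess u_i^\pm\le\tfrac1k g,\qquad
|\nabla u_i^++\nabla u_i^-|\le\tfrac1k,\qquad
|\langle\nabla u_i^+,\nabla u_j^+\rangle-\delta_{ij}|\le\tfrac1k.\]
Set $u=(u_1^+,\dots,u_{m-2}^+)$.
Let $\tau$ be a unit bivector of the plane $\ker du$, and let $K=\Rm(\tau,\tau)$.
Then, as $k\to\infty$,

\textup{(a)} $\Rm-K\cdot\tau\otimes\tau$ tends to zero in $L^1$ on bounded sets;

\textup{(b)} $K\cdot\vol$ converges weakly to $(2\pi-\theta)\cdot\HH^{m-2}$ restricted to the axis.
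\end{proposition}

\begin{proof}
Write $u_i=u_i^+$ and $H_i=\Hess u_i$.
Apply \ref{lem:hess} on unit balls to the pairs $u_i^+,\,u_i^-$ and $u_i^++u_j^+,\,u_i^-+u_j^-$.
We get
\begin{equation}\label{eq:small}
H_i\to0\quad\text{and}\quad H_i\wedge H_j\to0\qquad\text{in $L^1$ on bounded sets.}
\end{equation}

\emph{(a).}
The tensor $\Rm'=\Rm+\frac1k\,g\wedge g$ has nonnegative sectional curvature.
Let $\Ric'$ be its Ricci tensor, and set $E=\sum_i\Ric'(\nabla u_i,\nabla u_i)\ge0$.
Integrating \eqref{eq:bochner} for $u_i$ against a Lipschitz cutoff function and using \eqref{eq:small}, we see that $E\to0$ in $L^1$ on bounded sets.

For $|w|\le1$, the quadratic form $v\mapsto\Rm'(v\wedge w,v\wedge w)$ is nonnegative and does not exceed $\Ric'(v,v)$.
In particular, it is at most $CE|v|^2$ if $v\perp\ker du$.
By the Cauchy--Schwarz inequality for this form, replacing a vector $v$ with $|v|\le1$ by its projection to $\ker du$ changes the value by at most $C\sqrt{E\,|\Rm'|}$.
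The same applies to $w$.
So the sectional curvatures of $\Rm'$ and $(K+\frac1k)\cdot\tau\otimes\tau$ differ by at most $C\sqrt{E\,|\Rm'|}$.
Since a curvature tensor is determined by its sectional curvatures,
\[|\Rm-K\cdot\tau\otimes\tau|\le C\sqrt{E\,|\Rm'|}+\tfrac Ck.\]
Now (a) follows from \eqref{eq:pet} and the Cauchy--Schwarz inequality for integrals.

\emph{(b).}
It is enough to identify every partial limit.
Pass to a subsequence such that $K\cdot\vol$ converges to a measure $\mathfrak k\ge0$, and $u_i^\pm\to\pm z_i$.
Both $z_i$ and $-z_i$ are concave, so off the axis $z_i$ is locally affine and has parallel gradient.
The holonomy around the axis is a nontrivial rotation; hence this gradient is parallel to the axis.
By \ref{lem:lift}(b) and \ref{cor:gram}, the gradients of the $z_i$ are orthonormal.
Thus we may regard $z=(z_1,\dots,z_{m-2})$ as the projection $Z\to\RR^{m-2}$.
Let $\rho$ be the distance to the axis.

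Fix $0<s<R$, and let $D$ be the open $R$-ball in $\RR^{m-2}$ centered at the origin.
Choose a nonzero function $\alpha\in C_c(D)$ with $\alpha\ge0$, and a smooth nonincreasing function $\beta$ that equals $1$ on $(-\infty,s]$ and $0$ on $[R,\infty)$.
We will show that
\begin{equation}\label{eq:goal}
\int_Z\alpha(z)\,\beta(\rho)\,d\mathfrak k=(2\pi-\theta)\int_D\alpha.
\end{equation}
This proves (b): letting $\beta$ tend to $1$ and to the indicator of $(-\infty,0]$, we see that $\mathfrak k$ is concentrated on the axis and has the required density.

From now on we work in $B(p_k,3R)$, with $k$ large.
Take closed sets in $N_k$ that converge to the axis, and apply Greene--Wu smoothing to the distance functions from them.
We get smooth, uniformly Lipschitz functions $\rho_k\to\rho$ that are uniformly semiconcave where $\rho_k\ge s/20$.
Set
\[Y=\{\,|u|\le R,\ s/10\le\rho_k\le R\,\}.\]
By \ref{lem:lift}(b) and \ref{cor:gram}, the Gram matrix of $\nabla u_1,\dots,\nabla u_{m-2},\nabla\rho_k$ tends to the identity uniformly on~$Y$.
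By \ref{lem:hess} with $h=0$, we have $\int_Y|\Hess\rho_k|\le C$.

\emph{Topology of the fibers.}
For $t\in[s,R]$, let $W_t=\{\,u\in D,\ \rho_k\le t\,\}$; this set lies in $B(p_k,2R)$.
The map $u\colon W_t\to D$ is a proper submersion, and so is its restriction to the boundary $\{\rho_k=t\}$.
By Ehresmann's theorem, $W_t$ is the product of $D$ and a compact surface $F$.
The restriction of $\rho_k$ to a fiber has no critical points in $Y$, so the Euler characteristic $\chi_k$ of $F$ does not depend on~$t$.

For the same reason, the minimum of $\rho_k$ on each component of $W_t\cap u^{-1}(0)$ is less than $s/10$.
So each of these components meets the ball $B(p_k,s/2)$, which is connected and lies in $W_t$.
Hence $W_t$ is connected, and so is $F$.
Further, a geodesic from $p_k$ to a point close to $\{z=0,\,\rho=2R\}$ stays in $u^{-1}(D)$ and crosses $\{\rho_k=t\}$; so $\partial F\ne\emptyset$.
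It follows that $\chi_k\le1$.

\emph{The Gauss--Bonnet formula.}
Let $K_F$ be the intrinsic curvature of the surfaces $F_c=u^{-1}(c)$.
If $(\gamma^{ij})$ is the inverse of the Gram matrix of the $\nabla u_i$, then the second fundamental form of $F_c$ is $-\sum\gamma^{ij}H_i\cdot\nabla u_j$.
By the Gauss formula and \eqref{eq:small},
\begin{equation}\label{eq:KF}
K_F-K=\sum_{i,j}\gamma^{ij}\,(H_i\wedge H_j)(\tau,\tau)\to0\qquad\text{in }L^1.
\end{equation}
On $Y$, write the gradient of $\rho_k|_{F_c}$ as $w\cdot\nu$, where $w>0$ and $|\nu|=1$.
The geodesic curvature of the level curves of $\rho_k|_{F_c}$ is $\varkappa=\dv_{F_c}\nu$.
Note that $w\to1$ uniformly, and $|\varkappa|\le C(|\Hess\rho_k|+\sum|H_i|)$.
Therefore
\begin{equation}\label{eq:kappa}
\int_Y|(w-1)\,\varkappa|\to0.
\end{equation}
Multiply the Gauss--Bonnet formula for $F_c\cap W_t$ by $-\beta'(t)$, and integrate over $t\in[s,R]$.
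The coarea formula and integration by parts give
\begin{align*}
\int_{F_c}\beta(\rho_k)K_F
&=2\pi\chi_k+\int_{F_c}\beta'(\rho_k)\,w\,\varkappa\\
&=2\pi\chi_k-\int_{F_c}\beta''(\rho_k)\,w+\int_{F_c}\beta'(\rho_k)\,(w-1)\,\varkappa.
\end{align*}
Now multiply by $\alpha(c)$ and integrate over $c\in D$.
The Jacobian of $u$ tends to $1$ uniformly.
So the coarea formula, \eqref{eq:KF}, \eqref{eq:kappa}, and volume convergence imply that
\[\int_Z\alpha(z)\beta(\rho)\,d\mathfrak k
=2\pi\lim_{k\to\infty}\chi_k\int_D\alpha-\int_Z\alpha(z)\beta''(\rho)
=\Bigl(2\pi\lim_{k\to\infty}\chi_k-\theta\Bigr)\int_D\alpha;\]
in the last step we used $\int_0^\infty\beta''(t)\,\theta t\,dt=\theta$.
The left-hand side is nonnegative, $\theta>0$, and the $\chi_k$ are integers not exceeding $1$.
Hence $\lim\chi_k=1$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Blow-up}

\begin{proof}[Proof of \ref{prop:three}(ii)]
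Let $\phi$ be as in \eqref{eq:mu}.
For $\mu$-almost every $p$, we have
\begin{equation}\label{eq:leb}
\int_{B(p,r)}|\phi-\phi(p)|\,d\mu=o(r^{m-2})\qquad\text{as }r\to0.
\end{equation}
This follows from the usual proof of the Lebesgue differentiation theorem.
Indeed, by the growth bound in \eqref{eq:mu}, the statement holds if $\phi$ is continuous.
The same bound and the $5r$-covering lemma show that the maximal operator $\psi\mapsto\sup_{r\le1/5}r^{2-m}\int_{B(p,r)}|\psi|\,d\mu$ has weak type $(1,1)$.
It remains to approximate $\phi$ locally in $L^1(\mu)$ by continuous functions.

Fix a point $p\in A'$ that satisfies \eqref{eq:leb}; we need to show that $\phi(p)=0$.
For each $k$, apply \ref{lem:frame} with $\ell=m-2$ and $\eps=\frac1k$ to the sequences $f_{i,n}$.
Let $R_k$ be the resulting radius, and let $\lambda_k$ be the upper bound on the Hessians of the resulting liftings.
Choose $r_k>0$ such that $k r_k\le\min\{1,R_k,1/\lambda_k\}$.
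Set $\psi_k=\max\{0,1-\dist_p/r_k\}$ on $A$, and define $\psi_k$ on $M_n$ in the same way using $p_n$.

Every set in $\omega$ is infinite.
So we can choose indices $n_k$ such that the conclusion of \ref{lem:frame} holds on $M_{n_k}$,
the rescaled manifolds $N_k=(\frac1{r_k}M_{n_k},p_{n_k})$ converge to $\T_p=\RR^{m-2}\times\Cone(\theta)$,
and the integrals of $\psi_k\,q_{n_k}$ and $\psi_k\,|\Rm|$ over $M_{n_k}$ are within $r_k^{m-2}/k$ of the corresponding $\omega$-limits.
The functions $(u^\pm_{i,n_k}-u^\pm_{i,n_k}(p_{n_k}))/r_k$ on $N_k$ meet the assumptions of \ref{prop:wedge}.

By \ref{prop:wedge}(a), the last inequality in \ref{lem:frame}, and \eqref{eq:pet}, the difference $r_k^2\,q_{n_k}-J\cdot K$ tends to zero in $L^1$ on bounded subsets of $N_k$.
Here $J=2$ if $q$ is the scalar curvature, and otherwise
\[J=\det\bigl(d_pf_i(e_j)\bigr)\cdot\det\bigl(d_pf_{m-2+i}(e_j)\bigr),\qquad1\le i,j\le m-2.\]
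Set $I=(2\pi-\theta)\int_{\RR^{m-2}}\max\{0,1-|z|\}\,dz>0$.
Since $|\Rm|\ge K$, part (b) of \ref{prop:wedge} gives
\[\lim_{k\to\infty}r_k^{2-m}\int\psi_k\,d(\lim\nolimits_\omega q)=J\cdot I,
\qquad
\liminf_{k\to\infty}r_k^{2-m}\int\psi_k\,d\mu\ge I.\]
The radii $r_k$ and the numbers $J$ and $I$ do not depend on $\omega$, so the first equality holds for $\omega'$ as well.
Subtracting, we get $\int\psi_k\,\phi\,d\mu=o(r_k^{m-2})$.
By \eqref{eq:leb}, $\phi(p)\int\psi_k\,d\mu=o(r_k^{m-2})$, and therefore $\phi(p)=0$.
\end{proof}

\section{Regular points}

\subsection{Coordinates}

Fix $p\in A^\circ$, and apply \ref{lem:frame} with $\ell=m$ and $\eps=\frac1{2m}$.
We may assume that $R\le1$.
Set $U=B(p,R)$, $U^\circ=U\cap A^\circ$, and $U_n=B(p_n,R)$.
Countably many sets of the form $U^\circ$ cover $A^\circ$, so it is enough to prove that $[q]=0$ on $U^\circ$.
Below we discard finitely many $n$ and mostly omit this index.

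Set $x^a=u^+_{a,n}$.
The matrix $g^{ab}=\langle\nabla x^a,\nabla x^b\rangle$ has eigenvalues in $[\frac12,\frac32]$ on $U_n$.
So $x^1,\dots,x^m$ are coordinates near every point of $U_n$.
In particular, the fields $\partial_i$, the metric components $g_{ij}$, and the measure $dx=\vol/\sqrt{\det g}$ are defined on all of $U_n$; injectivity of the chart will not be needed.

Define the symmetric forms $\Gamma^a$ by $\nabla_{\partial_i}\partial_j=\sum_a\Gamma^a_{ij}\partial_a$; equivalently, $\Gamma^a=-\Hess x^a$.
Set
\[\Rm_{ijkl}=\Rm(\partial_i\wedge\partial_j,\partial_k\wedge\partial_l),
\qquad
G^{ab}_{ijkl}=(\Gamma^a\wedge\Gamma^b)(\partial_i\wedge\partial_j,\partial_k\wedge\partial_l).\]
Apply \ref{lem:hess} with $h=0$ to $x^a$ and $x^a+x^b$.
We see that \emph{the functions $G^{ab}_{ijkl}$ are $L^1$-bounded}, and that each $v=\Gamma^a_{ij}$ satisfies
\begin{equation}\label{eq:growth}
\int_{B(y,r)\cap U_n}|v|\le Cr^{m-1}\qquad\text{for all }y\in U_n,\ r\le1.
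\end{equation}

\subsection{Calculus of defects}

A uniformly bounded sequence of functions $b_n$ on $U_n$ will be called \emph{tame} if there is a function $b$ on $U^\circ$ such that $b_n(y_n)\to b(y)$ whenever $y_n\to y\in U^\circ$.
By \ref{cor:gram}, the components $g^{ab}$ are tame, and hence so is any smooth function of the positive definite matrix $(g_{ij})$.
If $f_n$ is an admissible sequence that converges to a test function, then $\partial_if_n=\sum_ag_{ia}\langle\nabla f_n,\nabla x^a\rangle$ is tame as well.

\begin{lemma}\label{lem:freeze}
If $b_n$ is tame and $v$ is $L^1$-bounded, then $[bv]=b\cdot[v]$ on $U^\circ$.
\end{lemma}

\begin{proof}
Set $\mathfrak n=\lim_\omega|v|+\lim_{\omega'}|v|$, and fix $\eps>0$.
Each $y\in U^\circ$ has a neighborhood $V$ such that $|b_n-b(y)|\le\eps$ on $a_n^{-1}(V)$ for all large $n$.
Then $\bigl|[bv]-b(y)[v]\bigr|\le\eps\,\mathfrak n$ on $V$, and $|b-b(y)|\le\eps$ on $V\cap U^\circ$.
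So $b$ is continuous, and $\bigl|[bv]-b[v]\bigr|\le2\eps\,\mathfrak n$ on $V\cap U^\circ$.
Cover $U^\circ$ by countably many such sets, and let $\eps\to0$.
\end{proof}

Let us say that a sequence $v$ has \emph{first order} if it satisfies \eqref{eq:growth} and $[v]=0$ on $U^\circ$.
In this case $[v]=0$ on all of $U$, since by \eqref{eq:growth} the measure $[v]$ vanishes on $\HH^{m-1}$-null sets, and $U\setminus U^\circ$ is such a set by \eqref{eq:strata}.
By \ref{lem:freeze}, linear combinations of first-order sequences with tame coefficients have first order.
By volume convergence, the constant $1$ has first order; hence so does every tame sequence.

\begin{lemma}\label{lem:div}
Suppose that $v^1,\dots,v^m$ are first-order sequences of smooth functions, and $w=\sum_i\partial_iv^i$ is $L^1$-bounded.
Then $[w]=0$ on $U^\circ$.
\end{lemma}

\begin{proof}
Consider the test functions $\psi=\beta(h_0)\cdot\Phi(h_1,\dots,h_N)$, where $\Phi$ is a polynomial, $h_0$ is a smoothed distance function uniformly close to $\dist_p$, and $\beta$ is a cutoff function such that $\psi$ is supported in $U$.
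Smoothed distance functions separate points, so by the Stone--Weierstrass theorem these functions are uniformly dense in $C_c(U)$.
Replacing each $h_i$ by a lifting, we get an admissible sequence $\psi_n\to\psi$ with compact supports in $U_n$, and
\[\int\psi_n\,w\,dx=-\int\sum_iv^i\,\partial_i\psi_n\,dx.\]
The sequence $\sum_iv^i\partial_i\psi_n/\sqrt{\det g}$ has first order, so its defect vanishes on $U$.
Its supports stay away from $\partial U_n$; hence the right-hand side has the same limit along $\omega$ and $\omega'$.
Thus $[w/\sqrt{\det g}\,]=0$, and it remains to apply \ref{lem:freeze}.
\end{proof}

\begin{corollary}\label{cor:Gamma}
The Christoffel symbols $\Gamma^a_{ij}$ have first order.
\end{corollary}

\begin{proof}
The derivatives $\partial_kg_{ij}$ and the symbols $\Gamma^a_{ij}$ are linear combinations of each other with tame coefficients.
So $\partial_kg_{ij}$ satisfies \eqref{eq:growth}.
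Since $g_{ij}$ is tame, \ref{lem:div} shows that $\partial_kg_{ij}$ has first order.
\end{proof}

\subsection{Two relations}

The definition of curvature gives
\begin{equation}\label{eq:coord}
\Rm_{ijij}+\sum_{a,b}g_{ab}\,G^{ab}_{ijij}
=\partial_i\langle\nabla_{\partial_j}\partial_j,\partial_i\rangle-\partial_j\langle\nabla_{\partial_i}\partial_j,\partial_i\rangle;
\end{equation}
note that the sum on the left equals $\langle\nabla_{\partial_i}\partial_i,\nabla_{\partial_j}\partial_j\rangle-|\nabla_{\partial_i}\partial_j|^2$.
The left-hand side is $L^1$-bounded.
By \ref{cor:Gamma} and \ref{lem:div}, \emph{its defect vanishes on $U^\circ$}.

Next, choose $I\subset\{1,\dots,m\}$ and $c\in I$.
Consider the slices on which the coordinates $x^a$ with $a\notin I$ are constant, and mark their intrinsic quantities with a hat.
Split $\partial_a=\partial_a^\top+\partial_a^\perp$ into the parts tangent and normal to the slice.
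For $i,j,k,l\in I$, the Gauss formulas read
\[\widehat{\Rm}_{ijkl}=\Rm_{ijkl}+\sum_{a,b}\langle\partial_a^\perp,\partial_b^\perp\rangle\,G^{ab}_{ijkl},
\qquad
(\widehat{\Hess}\,x^c)_{ij}=-\sum_adx^c(\partial_a^\top)\,\Gamma^a_{ij}.\]
Therefore the function
\begin{equation}\label{eq:slice}
\widehat{\Ric}(\hat\nabla x^c,\hat\nabla x^c)-2\sigma_2(\widehat{\Hess}\,x^c)
\end{equation}
is a linear combination of the components of $\Rm$ and $G$, with coefficients that are smooth functions of $(g_{ij})$.
In particular, it is $L^1$-bounded.
By the Bochner formula \eqref{eq:bochner} on the slices, it equals
\[\frac1{\sqrt{\det\hat g}}\sum_{i\in I}\partial_i\bigl(\sqrt{\det\hat g}\cdot X^i\bigr),\]
where each $X^i$ is a linear combination of Christoffel symbols with tame coefficients.
By \ref{cor:Gamma}, \ref{lem:div}, and \ref{lem:freeze}, \emph{the defect of \eqref{eq:slice} vanishes on $U^\circ$} as well.

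\subsection{Linear algebra}

\begin{proof}[Proof of \ref{prop:three}(iii)]
Choose a measure on $U$ with respect to which all the defects $[\Rm_{ijkl}]$ and $[G^{ab}_{ijkl}]$ have densities; denote these densities by $\overline{\Rm}_{ijkl}$ and $\overline G{}^{ab}_{ijkl}$.
Apply \ref{lem:freeze} to the two relations above.
We find that, at almost every $y\in U^\circ$, the left-hand side of \eqref{eq:coord} and the expression \eqref{eq:slice} become zero when $\Rm$, $G$, and $g$ are replaced by $\overline{\Rm}(y)$, $\overline G(y)$, and the limit matrix $g(y)$.

Under a constant linear change of the coordinates $x^a$, the arrays $g$, $\Gamma$, $\Rm$, and $G$ transform as tensors, and all the bounds we used persist.
So, for almost every $y\in U^\circ$, these equations hold after every rational linear change.
By continuity, they hold after every linear change.

Fix such a point $y$, and take any linear coordinates in which $g_{ij}(y)=\delta_{ij}$.
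Set $K_{ij}=\overline{\Rm}_{ijij}(y)$ and $T^a_{ij}=T^a_{ji}=\overline G{}^{aa}_{ijij}(y)$.
The equations take the form
\[K_{ij}=-\sum_{a=1}^mT^a_{ij},
\qquad
\sum_{j\in I\setminus\{c\}}\Bigl(K_{cj}+\sum_{a\notin I}T^a_{cj}\Bigr)=2\sum_{\substack{i,j\in I\\ i<j}}T^c_{ij}.\]
Substituting the first into the second, we get
\[\sum_{j\in I\setminus\{c\}}\,\sum_{a\in I}T^a_{cj}+2\sum_{\substack{i,j\in I\\ i<j}}T^c_{ij}=0
\qquad\text{for all }I\text{ and }c\in I.\]
For $I=\{i,j\}$, this says that $3T^i_{ij}+T^j_{ij}=0$ and $T^i_{ij}+3T^j_{ij}=0$.
Hence $T^i_{ij}=T^j_{ij}=0$.
For $I=\{i,j,k\}$, it now says that
\[2T^i_{jk}+T^j_{ki}+T^k_{ij}=0,\]
together with the two cyclic permutations of this equation.
Hence $T^k_{ij}=0$ as well.

Thus $K_{ij}=0$ in every orthonormal basis.
Since $\overline{\Rm}(y)$ has the symmetries of a curvature tensor, it is zero.
In other words, $[\Rm_{ijkl}]=0$ on $U^\circ$.
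Finally, $q$ is a linear combination of the $\Rm_{ijkl}$ with tame coefficients, so $[q]=0$ on $U^\circ$ by \ref{lem:freeze}.
\end{proof}

\part*{Details}

\section{Minors of Hessians}\label{sec:bochner}

\begin{proof}[Proof of \ref{lem:hess}]
Rescaling the metric and the functions, we may assume that $r=1$ and $L+\lambda=1$.
In this proof, the constants depend only on $m$.
Set
\[u=f+h,\qquad S_0=\lambda g-\Hess f,\qquad S=2\lambda g-\Hess u.\]
Note that $0\le S_0\le S$.
So $|\Hess f|$ and $|\Hess u|$ are at most $2+\tr S$.

Let $\psi\colon M\to[0,1]$ be a $2$-Lipschitz function that equals $1$ on $B(x,2)$ and is supported in $B(x,3)$.
Integration by parts and the Bishop--Gromov inequality give
\[\int_{B(x,2)}\tr S\le\int\psi\,(2m\lambda-\Delta u)=\int\bigl(2m\lambda\,\psi+\langle\nabla\psi,\nabla u\rangle\bigr)\le C.\]
This proves the first inequality.

Now let $\psi$ be a similar function that equals $1$ on $B(x,1)$ and is supported in $B(x,2)$.
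By \eqref{eq:bochner}, \eqref{eq:pet}, and the estimate just obtained,
\[2\int\psi\,\sigma_2(\Hess u)
=\int\Bigl(\psi\,\Ric(\nabla u,\nabla u)+\Hess u(\nabla u,\nabla\psi)-\Delta u\,\langle\nabla u,\nabla\psi\rangle\Bigr)\le C.\]
Since $0\le\sigma_2(S)\le\sigma_2(\Hess u)+C(1+\tr S)$, we get $\int_{B(x,1)}\sigma_2(S)\le C$.

The eigenvalues of $S_0\wedge S_0$ are the pairwise products of the eigenvalues of $S_0$.
The latter are nonnegative and do not exceed the corresponding eigenvalues of $S$.
Therefore $|S_0\wedge S_0|\le\sigma_2(S)$, and
\[|\Hess f\wedge\Hess f|\le\sigma_2(S)+C(1+\tr S).\]
The second inequality follows.
\end{proof}

\section{Gradients}\label{sec:grad}

We use two standard semicontinuity properties.
Suppose that $\xi_n,\eta_n\in\T_{x_n}M_n$ lift $\xi,\eta\in\Sigma_p$, and smooth functions $h_n\to h$ are $\lambda$-concave near $p$.
Then
\begin{equation}\label{eq:semi}
\liminf_{n\to\infty}\measuredangle(\xi_n,\eta_n)\ge\measuredangle(\xi,\eta),
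\qquad
\liminf_{n\to\infty}dh_n(\xi_n)\ge d_ph(\xi).
\end{equation}
The first follows from Toponogov's comparison.
For the second, let $\gamma_n$ be the geodesic in the direction $\xi_n$.
Then $dh_n(\xi_n)\ge[h_n(\gamma_n(t))-h_n(x_n)]/t-\lambda t/2$ for small $t>0$; let $n\to\infty$ and then $t\to0$.

\begin{proof}[Proof of \ref{lem:lift}]
Let $h$ be the average of $\dist_y$ over $B(q,s)$.
The corresponding averages over $B(q_n,s)\subset M_n$ are $1$-Lipschitz, and they converge to $h$ by volume convergence.
Along any unit-speed geodesic that misses $y$, we have $\dist_y''\le\coth(\dist_y)$ in the sense of distributions.
Since $m\ge2$, the Bishop--Gromov inequality bounds $\int_{B(q_n,s)}\coth|x-y|\,dy$ uniformly in $x$ and $n$.
Also, $\vol B(q_n,s)$ is bounded away from zero.
Hence the averages are uniformly semiconcave, and Greene--Wu smoothing turns them into a lifting.

We prove admissibility in (a) and (b) together.
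Let $L\ge1$ bound the gradients of $h_n$ near $p$.
Suppose that $\xi_n$ lift $\xi$, and $\measuredangle(\xi,\eta)>\pi-\delta$.
We may assume that $\eta$ is the direction of a geodesic, and lift it to vectors $\eta_n$ at the same points as $\xi_n$.
Note that
\[|d_ph(\xi)+d_ph(\eta)|\le L\delta;\]
in case (a) this follows from \eqref{eq:dh} and \eqref{eq:opp}, and in case (b) from linearity.
By \eqref{eq:semi}, $\limsup|\xi_n+\eta_n|\le\delta$, and
\[d_ph(\xi)\le\liminf dh_n(\xi_n)\le\limsup dh_n(\xi_n)\le L\delta-d_ph(\eta)\le d_ph(\xi)+2L\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of \ref{lem:frame}]
Fix a small $\delta>0$.
Choose points $q_i^\pm$ such that the geodesics $[pq_i^\pm]$ are unique and their directions $\xi_i^\pm$ make angles less than $\delta$ with $\pm e_i$.
By uniqueness, there is $s>0$ such that all geodesics from $p$ to $B(q_i^\pm,s)$ make angles less than $\delta$ with $\xi_i^\pm$.
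Let $u_i^\pm$ be the average of $\dist_y$ over $B(q_i^\mp,s)$, and let $u^\pm_{i,n}$ be its lifting.
By \eqref{eq:dh}, $d_pu_i^\pm(\xi_i^\pm)\ge\cos3\delta$.

Take any sequence $x_n\to p$, and lift $\xi_i^\pm$ to $\xi^\pm_{i,n}\in\T_{x_n}M_n$.
The following estimates hold at $x_n$, up to errors that tend to zero as $n\to\infty$.
By the first inequality in \eqref{eq:semi}, $|\xi^+_{i,n}+\xi^-_{i,n}|\le2\delta$ and $\langle\xi^+_{i,n},\xi^\pm_{j,n}\rangle\le2\delta$ for $i\ne j$.
Hence $|\langle\xi^+_{i,n},\xi^+_{j,n}\rangle|\le4\delta$ for $i\ne j$.
By the second inequality in \eqref{eq:semi}, $\langle\nabla u^\pm_{i,n},\xi^\pm_{i,n}\rangle\ge\cos3\delta$.
Since $|\nabla u^\pm_{i,n}|\le1+\frac1n$, we get $|\nabla u^\pm_{i,n}-\xi^\pm_{i,n}|\le3\delta$.
Finally, $\measuredangle(\xi_i^+,\xi_i^-)>\pi-2\delta$, so by admissibility $df_n(\xi^+_{i,n})$ is as close to $d_pf(e_i)$ as we wish, once $\delta$ is small.

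Thus, for a suitable $\delta$ that does not depend on the sequence $x_n$, the three required inequalities hold at $x_n$ for all large $n$.
Since the sequence $x_n\to p$ was arbitrary, they hold on $B(p_n,R)$ for some $R>0$ and all large $n$.
\end{proof}

\end{document}
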